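\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title{Canonical dimension of cohomology classes in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{secnumdepth}{1}

\section*{Introduction}

A principal use of Steenrod operations on Chow groups is to prove that a variety is incompressible, that is, has no rational map to a proper subvariety of itself. Rost's degree formula \cite{Mer} and much of the theory of quadrics \cite{EKM} are of this kind. Primozic \cite{Pri} constructed mod $p$ Steenrod operations in characteristic $p$ and used them to extend such results to that setting. The operations have since been studied in all bidegrees by Annala and Elmanto \cite{AE}, and Bachmann and Hopkins \cite{BH} have determined the whole Steenrod algebra.

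For a mod $p$ cohomology class $\theta$ of a field, incompressibility is measured by the canonical dimension \cite{BR,KM1}. This is the number of parameters needed to account for the vanishing of $\theta$ over an arbitrary field extension. There are two basic computations. A Brauer class of index $p^m$ has canonical dimension $p^m-1$, by Karpenko's theorem on Severi--Brauer varieties \cite{Kar}. A nonzero symbol of degree $n+1$ in characteristic $0$ has canonical $p$-dimension $p^n-1$, by the theory of norm varieties of Rost and Voevodsky \cite{SJ,KM2}. For classes of degree at least $3$ that are not symbols, we know of no published computation beyond the special classes whose vanishing is detected by a projective homogeneous variety. Generic splitting of such classes is discussed by Krashen \cite{Kra}.

In this paper we find the canonical dimension of generic classes of every degree in characteristic $p$. For $1\le n\le m$, put
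$$D(m,n)=\binom{m-1}{n-1}(p^m-1).$$
Every class in the Kato--Milne group $H^{n+1}_p(F)=H^{n+1}_{\text{\'et}}(F,\mathbb{Z}/p(n))$ can be written, for some $m$, as
$$\theta=\sum_{I\subset\{1,\ldots,m\},\ |I|=n}[\,a_I\dlog b_I\,].$$
When the $a_I$ and $b_i$ are independent variables, we show in Theorem \ref{T:main} that the canonical dimension of $\theta$, its canonical $p$-dimension, and the least dimension of a generic splitting variety all equal $D(m,n)$. We also show that $D(m,n)$ is the exact maximum of the canonical dimension of a class of degree $n+1$ over a field with $[F:F^p]=p^m$. The two values recalled above are the extreme cases $n=1$ and $n=m$. The lower bound comes from a degree formula, Theorem \ref{T:degree}, for splitting varieties of dimension $D(m,n)$.

In Section \ref{S:special} we carry the lower bound to characteristic $0$. Every $p$-generic splitting variety of the generic class $\sum_I\{a_I,b_I\}\in K^M_{n+1}/p$ has dimension at least $D(m,n)$. In particular, from degree $3$ on, the canonical dimension of a class is not bounded by any constant multiple of its index. We do not prove the matching upper bound in characteristic $0$. In Section \ref{S:quad} we compute the canonical dimension of the condition that a generic quadratic form in characteristic $2$ falls from one power of the fundamental ideal into another.

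The proofs use differential forms and valuations in place of Steenrod operations. For $n=1$ our splitting varieties express the relations in the theory of $p$-algebras of Albert and Hochschild. For $n=m$ their equation goes back to Kato, and the proof that they are generic is an adaptation of his lemma on logarithmic forms \cite{Kat1}, \cite[Section 2]{BK}. These varieties are torsors under wound unipotent groups, whose points over a valued field are bounded, as in Oesterl\'e \cite{Oes}. The idea behind our degree formula is that this boundedness forces any two maps to a generic torsor to agree at infinity. Totaro \cite{Tot} also proved incompressibility without Steenrod operations, for quasilinear quadrics. McKinnie \cite{McK} used valuations to study the essential dimension of generic sums of symbols, which is a different invariant.

\section{Prior results on differential forms and setup}

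Fix a prime $p$. A variety is an integral separated scheme of finite type over a field. Let $A$ be a functor from field extensions of $F$ to abelian groups, and let $\theta\in A(F)$. An extension $L/F$ \emph{splits} $\theta$ if $\theta_L=0$.

\begin{definition}
The canonical dimension $\cdim(\theta)$ is the least $d$ such that every splitting field $L$ of $\theta$ contains a splitting field $L_0\supset F$ with $\trdeg_F L_0\le d$. The canonical $p$-dimension $\cdim_p(\theta)$ is defined in the same way, except that $L_0$ may be taken inside a finite extension of $L$ of degree prime to $p$.
\end{definition}

A variety $X$ over $F$ is a \emph{generic splitting variety} for $\theta$ if, for all $L/F$, we have $\theta_L=0$ exactly when $X(L)\neq\emptyset$. It is \emph{$p$-generic} if $\theta_L=0$ exactly when $X_L$ has a closed point of degree prime to $p$. Taking for $L_0$ the residue field of a point of $X$, we get $\cdim(\theta)\le\dim X$ in the first case and $\cdim_p(\theta)\le\dim X$ in the second. Also $\cdim_p(\theta_{F'})\le\cdim_p(\theta)\le\cdim(\theta)$ for every extension $F'/F$.

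Let $L$ be a field of characteristic $p$. The group $H^{n+1}_p(L)$ is the cokernel of the additive map
$$\wp:\Omega^n_L\to\Omega^n_L/d\Omega^{n-1}_L,\qquad a\dlog y_1\wedge\cdots\wedge\dlog y_n\mapsto(a^p-a)\dlog y_1\wedge\cdots\wedge\dlog y_n.$$
If $M$ is an $\F_p$-vector space and $x\in L\otimes M$, we write $x^{(p)}$ for the result of applying Frobenius to the factor $L$.

Let $(c_i)_{i\in S}$ be a $p$-basis of $L$, and let $W$ be the $\F_p$-vector space with basis $(e_i)_{i\in S}$. For $J=\sum J_ie_i\in W$ we write $c^J=\prod c_i^{J_i}$, with exponents taken in $\{0,\ldots,p-1\}$. Then $L=\bigoplus_J L^pc^J$. Sending $e_i$ to $\dlog c_i$ identifies $\Omega^n_L$ with $L\otimes\Lambda^nW$. In these terms $d(u^pc^J\otimes w)=u^pc^J\otimes(J\wedge w)$, so
\begin{equation}\label{eq:exact}
d\Omega^{n-1}_L=\bigoplus_{J\neq0}L^pc^J\otimes(J\wedge\Lambda^{n-1}W),\qquad \wp(x)=x^{(p)}-x .
\end{equation}
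For $J\neq 0$, the subspace $J\wedge\Lambda^{n-1}W$ is the kernel of multiplication by $J$ on $\Lambda^nW$.

The following two theorems are needed only in Sections \ref{S:special} and \ref{S:quad}, respectively.

\begin{theorem}[{\cite{Kat1}, \cite[Section 5]{BK}}]\label{T:katolift}
Let $K$ be a henselian discretely valued field of characteristic $0$ with residue field $\overline K$ of characteristic $p$. Assume that $K$ contains a primitive $p$th root of unity $\zeta$. There is an injective homomorphism $H^{n+1}_p(\overline K)\to K^M_{n+1}(K)/p$ with
$$[\,\overline a\dlog\overline b_1\wedge\cdots\wedge\dlog\overline b_n\,]\mapsto\{1+(\zeta-1)^pa,\,b_1,\ldots,b_n\}$$
for integral $a$ and units $b_i$.
\end{theorem}

In characteristic $2$, let $I_q(L)$ be the Witt group of even-dimensional nonsingular quadratic forms, and let $I^{j+1}_q(L)=I^j(L)\cdot I_q(L)$. We write $[1,a]$ for $x^2+xy+ay^2$, and $\langle\!\langle b_1,\ldots,b_j,a]]$ for its product with the bilinear forms $\langle1,b_i\rangle$.

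\begin{theorem}[\cite{Kat2}]\label{T:katomilnor}
If $L$ has characteristic $2$, there is an isomorphism $I^{j+1}_q(L)/I^{j+2}_q(L)\to H^{j+1}_2(L)$ taking $\langle\!\langle b_1,\ldots,b_j,a]]$ to $[\,a\dlog b_1\wedge\cdots\wedge\dlog b_j\,]$.
\end{theorem}

\section{Definition of the splitting varieties}

Fix $m\ge1$ and let $V=\F_p^m$, with basis $e_1,\ldots,e_m$. We allow a little more generality than is needed for cohomology classes, so as to cover quadratic forms as well.

\begin{definition}
A datum is a nonzero finite-dimensional $\F_p$-vector space $M$ together with subspaces $M_J\subset M$, indexed by $J\in V\setminus\{0\}$, whose sum is $M$. Put $D_M=\sum_J\dim M_J$. Let $F$ be a field of characteristic $p$, let $a\in F\otimes M$, and let $b=(b_1,\ldots,b_m)\in(F^\times)^m$. Define $Y_M(a,b)$ to be the closed subscheme of the affine space of $M\oplus\bigoplus_JM_J$ over $F$ given by
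\begin{equation}\label{eq:Y}
P(x,z):=x^{(p)}-x+\sum_{J\neq0}b^Jz_J^{(p)}=a .
\end{equation}
Here $x$ is the component in $M$, and $z_J$ is the component in $M_J$.
\end{definition}

\begin{proposition}\label{P:basic}
The scheme $Y=Y_M(a,b)$ is a smooth geometrically integral variety of dimension $D_M$. If $L/F$ is an extension and $Y$ has a point over a finite extension $L'/L$ of degree prime to $p$, then $Y(L)\neq\emptyset$.
\end{proposition}

\begin{proof}
Over an algebraic closure of $F$, put $w=\sum_J(b^J)^{1/p}z_J$ and $x'=x+w$. The linear map $z\mapsto w$ is surjective because the $M_J$ span $M$. So the coordinates of $x'$ and $w$ are part of a linear coordinate system. Equation \eqref{eq:Y} becomes $w=a+x'-x'^{(p)}$. Hence $Y$ becomes an affine space of dimension $D_M$.

The extension $L'/L$ is separable, so its trace commutes with Frobenius and hence with $P$. The trace of a solution of $P=a$ is a solution of $P=[L':L]a$. As $P$ is $\F_p$-linear, we may divide by $[L':L]$.
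\end{proof}

The main example is the following. For $1\le n\le m$, take
$$M=\Lambda^nV,\qquad M_J=J\wedge\Lambda^{n-1}V .$$
Each $M_J$ has dimension $\binom{m-1}{n-1}$, so $D_M=D(m,n)$. We write $Y_n(a,b)$ for the resulting variety. For $I=\{i_1<\cdots<i_n\}$, put $e_I=e_{i_1}\wedge\cdots\wedge e_{i_n}$ and $\dlog b_I=\dlog b_{i_1}\wedge\cdots\wedge\dlog b_{i_n}$. To $a=\sum a_I\otimes e_I$ and $b$ we attach the class
$$\theta(a,b)=\sum_{|I|=n}[\,a_I\dlog b_I\,]\in H^{n+1}_p(F).$$
Every class in $H^{n+1}_p(F)$ has this form for some $m$. If $[F:F^p]=p^m$, then every class has this form with $b$ a fixed $p$-basis of $F$.

\section{Splitting fields}

In this section we prove that $Y_n(a,b)$ is a generic splitting variety for $\theta(a,b)$. We begin with a version of Kato's lemma, and include its proof.

Let $(c_i)_{i\in S}$ be a $p$-basis of a field $L$, with $S$ well-ordered. Put $L_{<i}=L^p(c_j:j<i)$ and $L_{\le i}=L_{<i}(c_i)$. Let $\partial_i$ be the derivation $c_i\,\partial/\partial c_i$. For $0\neq J\in W$, let $\max J$ be the largest $i$ with $J_i\neq0$. Set
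$$U_i=\bigoplus_{\max J=i}L^pc^J=\bigoplus_{k=1}^{p-1}L_{<i}\,c_i^k .$$

\begin{lemma}\label{L:kato}
Assume that $L$ has no nontrivial finite extension of degree prime to $p$. Let $s_1<\cdots<s_n$ be elements of $S$, and let $u\in L$ satisfy $u-u^p\in U_{s_1}+\cdots+U_{s_n}$. Then there are $\epsilon\in\F_p$ and $y_k\in L_{\le s_k}^\times$ with
$$u=\epsilon\prod_{k=1}^n\frac{\partial_{s_k}y_k}{y_k}.$$
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$ then $u\in\F_p$, and if $u=0$ we take $\epsilon=0$. Otherwise put $i=s_1$, and write $u=u_1+u_2$ with $u_1-u^p\in U_i$ and $u_2\in U_{s_2}+\cdots+U_{s_n}$. Then $u_1$ is a nonzero element of $L_{\le i}$. By the assumption on $L$, there is $\lambda\in L$ with $\lambda^{p-1}=u^p/u_1$. Hence
$$\lambda=(\lambda/u)^pu_1\in L_{\le i},\qquad \lambda-\lambda^p=(\lambda/u)^p(u_1-u^p)\in U_i .$$
The operator $\partial_i^{p-1}$ is the identity on $U_i$ and kills $\lambda^p$. Jacobson's formula therefore gives
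$$(\partial_i+\lambda)^p=\partial_i^p+\lambda^p+\partial_i^{p-1}(\lambda)=\partial_i+\lambda$$
as operators on $L_{\le i}$. So $\partial_i+\lambda$ has an eigenvector $y\neq0$ in $L_{\le i}$ with eigenvalue $k\in\{0,\ldots,p-1\}$. The element $y_1=c_i^k/y$ satisfies $\partial_iy_1/y_1=\lambda$.

Put $u'=u/\lambda$. Then $u_1/\lambda=u'^p$, so $u'-u'^p=u_2/\lambda$. This lies in $U_{s_2}+\cdots+U_{s_n}$, since $U_j$ is a vector space over $L_{\le i}$ for $j>i$. Now apply the induction hypothesis to $u'$.
\end{proof}

\begin{proposition}\label{P:generic}
For every extension $L/F$, the class $\theta(a,b)_L$ vanishes if and only if $Y_n(a,b)$ has an $L$-point.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:Y} has a solution over $L$. Apply to it the $L$-linear map $L\otimes\Lambda^nV\to\Omega^n_L$ with $e_I\mapsto\dlog b_I$. The term $x^{(p)}-x$ goes to a value of $\wp$, and each $b^Jz_J^{(p)}$ goes to an exact form. Hence $\theta(a,b)_L=0$. We prove the converse in two steps.

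\emph{First suppose that $b_1,\ldots,b_m$ are $p$-independent in $L$.} This property is preserved by separable extensions. By Proposition \ref{P:basic}, we may therefore assume that $L$ has no nontrivial finite extension of degree prime to $p$. Extend $b$ to a well-ordered $p$-basis $(c_i)_{i\in S}$ whose first $m$ members are the $b_i$. Thus $V\subset W$. Order the $n$-element subsets of $S$ by declaring $t<s$ when the largest element of their symmetric difference lies in $s$. This is a well-ordering, and the subsets of $\{1,\ldots,m\}$ form an initial segment.

By hypothesis there is $x=\sum_tx_t\otimes e_t\in L\otimes\Lambda^nW$ such that $a-x^{(p)}+x$ is exact. We claim that $x$ can be chosen in $L\otimes\Lambda^nV$. Suppose not, and choose $x$ so that the largest $s$ with $x_s\neq0$ is as small as possible. Then $s\not\subset\{1,\ldots,m\}$, so
\begin{equation}\label{eq:lead}
(x_s-x_s^p)\otimes e_s\in\sum_{t<s}L\otimes e_t+d\Omega^{n-1}_L .
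\end{equation}
Write $s=\{s_1<\cdots<s_n\}$. Let $J\in W$ be such that $x_s-x_s^p$ has a nonzero component in $L^pc^J$. By \eqref{eq:exact} and \eqref{eq:lead},
\begin{equation}\label{eq:span}
e_s\in\sum_{t<s}\F_pe_t+J\wedge\Lambda^{n-1}W .
\end{equation}
In particular $J\neq0$. We show that $j=\max J$ belongs to $s$. If it does not, consider the linear forms
$$\varphi_k=e_{s_k}^*-(J_{s_k}/J_j)\,e_j^*\qquad(1\le k\le n)$$
on $W$. They all vanish on $J$, so $\varphi=\varphi_1\wedge\cdots\wedge\varphi_n$ vanishes on $J\wedge\Lambda^{n-1}W$. We have $\varphi(e_s)=1$. If $\varphi(e_t)\neq0$ and $t\neq s$, then $t$ is obtained from $s$ by replacing some $s_k<j$ with $j$, so $t>s$. This contradicts \eqref{eq:span}.

Thus $x_s-x_s^p\in U_{s_1}+\cdots+U_{s_n}$. Apply Lemma \ref{L:kato} to $u=x_s$, and put
$$\omega=\epsilon\dlog y_1\wedge\cdots\wedge\dlog y_n.$$
Since $y_k\in L_{\le s_k}$, the form $\omega$ equals $x_s\otimes e_s$ plus a combination of the $e_t$ with $t<s$. As $\wp(\omega)=0$, the form $x-\omega$ contradicts the choice of $x$. This proves the claim.

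Take $x\in L\otimes\Lambda^nV$ as in the claim. By \eqref{eq:exact},
$$a-x^{(p)}+x=\sum_{0\neq J\in W}c^Jz_J^{(p)}$$
with $z_J\in L\otimes\Lambda^nV$ and $J\wedge z_J=0$. If $J\notin V$, this forces $z_J=0$. If $J\in V$, it says that $z_J\in L\otimes(J\wedge\Lambda^{n-1}V)$. So we have a solution of \eqref{eq:Y}.

\emph{Now let $b$ be arbitrary.} Put $E=L[t_1,\ldots,t_m]/(t_i^p-b_i)$, and let $H^n(E)$ be the $n$th cohomology group of $\Omega^*_{E/L}$. Sending $e_i$ to $\dlog t_i$ identifies the closed $n$-forms with the sums $\omega=x+\sum_Jt^Jz_J$, where $x\in L\otimes M$ and $z_J\in L\otimes M_J$. It also identifies $H^n(E)$ with $L\otimes M$, and the class $[\omega]$ with $x$. The inverse Cartier operator
$$\gamma:\Omega^n_{E/L}\to H^n(E),\qquad f\,dg_1\wedge\cdots\wedge dg_n\mapsto[f^p(g_1\cdots g_n)^{p-1}dg_1\wedge\cdots\wedge dg_n],$$
is natural in the $L$-algebra $E$, and $P(x,z)=\gamma(\omega)-[\omega]$. So we must show that $a\in H^n(E)$ lies in the image of the additive map $\omega\mapsto\gamma(\omega)-[\omega]$ on closed forms.

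Renumber so that $b'=(b_1,\ldots,b_r)$ is a maximal subfamily that is $p$-independent in $L$. The subalgebra $E_0=L[t_1,\ldots,t_r]$ is a field. For $i>r$ we have $b_i=\beta_i^p$ with $\beta_i\in E_0$. With $\varepsilon_i=t_i-\beta_i$, we get
$$E=E_0\otimes_LL[\varepsilon_{r+1},\ldots,\varepsilon_m]/(\varepsilon_i^p).$$
By the K\"unneth formula, $H^n(E)=H^n(E_0)\oplus N$. Here $N$ is the kernel of the map induced by $E\to E_0$, and it is spanned by classes of closed forms that are divisible by $\varepsilon_i^{p-1}d\varepsilon_i$ for some $i$. The operator $\gamma$ kills such forms. Hence $N$ lies in the image of $\omega\mapsto\gamma(\omega)-[\omega]$.

It remains to treat the component $a'\in H^n(E_0)=L\otimes\Lambda^n\F_p^r$ of $a$. If $r<n$, it is zero. Otherwise, writing $t_i$ also for its image in $E_0$, we have
$$\sum_Ia_I\dlog t_I\equiv\sum_{I\subset\{1,\ldots,r\}}a'_I\dlog t_I$$
modulo exact forms in $\Omega^n_{E_0/L}$. The $p$th power map $E_0\to L$ carries $L$ into $L^p$, and so induces a map of complexes $\Omega^*_{E_0/L}\to\Omega^*_L$. Applying it gives $\theta(a^{(p)},b)_L=\theta(a'^{(p)},b')$. Raising the coefficients to the $p$th power does not change these classes, so $\theta(a',b')=\theta(a,b)_L=0$. By the first step, $a'=\gamma(\omega)-[\omega]$ for a closed form $\omega$ on $E_0$.
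\end{proof}

\section{A degree formula}

Let $k$ be a field of characteristic $p$, and let $M$ be any datum. In this section $F=k(a,b)$ is the rational function field in the $b_i$ and the coordinates of $a$ in a basis of $M$. Put $Y=Y_M(a,b)$.

Choose bases of $M$ and of the $M_J$, and let $u=(u_1,\ldots,u_N)$ be the list of all coordinates of $x$ and of the $z_J$. Thus $N=\dim M+D_M$. By \eqref{eq:Y}, the field $F(Y)$ is generated over $k$ by $b$ and $u$. Its transcendence degree over $k$ is $m+N$. Hence
\begin{equation}\label{eq:rational}
F(Y)=k(b)(u)
\end{equation}
is a rational function field in $b$ and $u$.

\begin{lemma}\label{L:bounded}
Let $L/F$ be an extension with a discrete valuation $w$. Assume that the $b_i$ are units whose residues are $p$-independent. Then the difference of any two points of $Y(L)$ has coordinates in the valuation ring.
\end{lemma}

\begin{proof}
The difference $(x,z)$ satisfies $P(x,z)=0$. Let $\ell$ be a linear form on $M$, and put $\xi_0=\ell(x)$ and $\xi_J=\ell(z_J)$. Then
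$$\sum_{J\in V}b^J\xi_J^p=\xi_0 .$$
Suppose that the $\xi_J$ are not all zero, and let $\mu=\min_Jw(\xi_J)$. The residues of the $b^J$ are linearly independent over the $p$th powers, so the left side has valuation exactly $p\mu$. Hence $p\mu\ge\mu$, that is, $\mu\ge0$. As $\ell$ was arbitrary, the lemma follows.
\end{proof}

A rational map between varieties of the same dimension is given degree $0$ if it is not dominant.

\begin{theorem}\label{T:degree}
Let $Z$ be a variety over $F$ of dimension $D_M$, and let $f,g:Z\dashrightarrow Y$ be rational maps over $F$. Then
$$\deg f\equiv\deg g\pmod p .$$
\end{theorem}

\begin{proof}
Let $v$ be the valuation of $k(b)(u)$ that is trivial on $k(b)$ and takes the value $-\delta$ on a polynomial in $u$ of total degree $\delta$. Note that $v$ is not trivial on $F$. Its residue field is $\kappa=k(b)(u_2/u_1,\ldots,u_N/u_1)$, in which the $b_i$ are $p$-independent.

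Suppose that $f$ is dominant. For a normalized discrete valuation $w$ of $F(Z)$ lying over $v$ by means of $f^*$, let $n_f(w)$ be the product of the ramification index and the residue degree. The valuation ring of $v$ is essentially of finite type over a field, so its integral closure in $F(Z)$ is finite over it. Hence $\deg f=\sum_wn_f(w)$. Let $S_f$ be the set of those $w$ for which $n_f(w)$ is prime to $p$. If $f$ is not dominant, let $S_f$ be empty. In both cases
\begin{equation}\label{eq:count}
\deg f\equiv\sum_{w\in S_f}n_f(w)\pmod p .
\end{equation}

Let $w\in S_f$ have ramification index $e$. Its residue field has degree prime to $p$ over $\kappa$, so it is separable over $\kappa$, and the $b_i$ are $p$-independent in it. The maps $f$ and $g$ are two points of $Y(F(Z))$. Lemma \ref{L:bounded} gives
$$w(g^*u_i-f^*u_i)\ge0,\qquad\text{while}\qquad w(f^*u_i)=-e .$$
Let $h\in k(b)[u]$ be a nonzero polynomial of degree $\delta$. Then $w(f^*h)=-e\delta$. Expanding $h(g^*u)$ about $f^*u$ shows that $w(g^*h-f^*h)>-e\delta$. In particular $g^*h\neq0$, so $g$ is dominant by \eqref{eq:rational}. Taking quotients, we find that $g^*h/f^*h$ is a unit with residue $1$ for every $h\in F(Y)^\times$.

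It follows that $w$ lies over $v$ by means of $g^*$ as well, with the same ramification index and the same embedding of $\kappa$ in its residue field. So $w\in S_g$ and $n_g(w)=n_f(w)$. By symmetry $S_f=S_g$, and the theorem follows from \eqref{eq:count}.
\end{proof}

The theorem can be put in the shape of Rost's degree formula. No smoothness or properness is required.

\begin{corollary}\label{C:eta}
Let $M=\Lambda^nV$. There is an invariant $\eta(Z)\in\mathbb{Z}/p$ of varieties $Z$ of dimension $D(m,n)$ over $F$ whose function fields split $\theta(a,b)$, such that $\eta(Y)=1$ and
$$\eta(Z')=\deg(h)\cdot\eta(Z)$$
for every dominant rational map $h:Z'\dashrightarrow Z$ between such varieties.
\end{corollary}

\begin{proof}
By Proposition \ref{P:generic} there is a rational map $Z\dashrightarrow Y$. Let $\eta(Z)$ be its degree modulo $p$, which does not depend on the map by Theorem \ref{T:degree}. The formula follows because degrees are multiplicative.
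\end{proof}

\section{Canonical dimension}

We say that a variety $X$ over a field $K$ is \emph{$p$-incompressible} if, for every finite extension $L'/K(X)$ of degree prime to $p$, every point of $X(L')$ lies over the generic point of $X$. Suppose that such an $X$ is a generic splitting variety for $\theta$. A splitting field $L_0\subset L'$ gives a point of $X(L_0)\subset X(L')$, so $\trdeg_KL_0\ge\dim X$. Hence
\begin{equation}\label{eq:cd}
\cdim_p(\theta)=\cdim(\theta)=\dim X .
\end{equation}

\begin{proposition}\label{P:incomp}
Let $M$ be a datum, and let $F=k(a,b)$ and $Y=Y_M(a,b)$ be as in the previous section. Let $F_\infty$ be obtained from $F$ by adjoining all $p$-power roots of the coordinates of $a$. Then $Y$ and $Y_{F_\infty}$ are $p$-incompressible. If $k$ is perfect, then $[F_\infty:F_\infty^p]=p^m$.
\end{proposition}

\begin{proof}
Let $L'/F(Y)$ have finite degree prime to $p$, and write $L'=F(Z)$. The inclusion gives a map $f:Z\dashrightarrow Y$ of degree prime to $p$. A point of $Y(L')$ is a second map $g:Z\dashrightarrow Y$. It is dominant by Theorem \ref{T:degree}.

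Let $F_e\subset F_\infty$ be obtained by adjoining the $p^e$th roots of the coordinates of $a$, and let $a_e\in F_e\otimes M$ be the vector of these roots. We have $a-a_e=c^{(p)}-c$ for $c=a_1+\cdots+a_e$. Translating $x$ by $c$ identifies $Y_{F_e}$ with $Y_M(a_e,b)$. Since $F_e=k(a_e,b)$ is again a rational function field, $Y_{F_e}$ is $p$-incompressible by the first paragraph. A finite extension of $F_\infty(Y)$, together with a point of $Y$ over it, descends to an extension of $F_e(Y)$ of the same degree for some $e$. As $F_\infty/F_e$ is algebraic, it follows that $Y_{F_\infty}$ is $p$-incompressible.

If $k$ is perfect, then $F_\infty$ is a rational function field in $b_1,\ldots,b_m$ over a perfect field.
\end{proof}

\begin{theorem}\label{T:main}
Let $1\le n\le m$, and let $D(m,n)=\binom{m-1}{n-1}(p^m-1)$.
\begin{enumerate}
\item Let $k$ be a field of characteristic $p$, let $F=k(a_I,b_i)$ be a rational function field, and let $\theta=\sum_{|I|=n}[\,a_I\dlog b_I\,]\in H^{n+1}_p(F)$. Then
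$$\cdim(\theta)=\cdim_p(\theta)=D(m,n).$$
This number is also the least dimension of a generic splitting variety for $\theta$, and of a $p$-generic one.
\item Let $F$ be a field of characteristic $p$ with $[F:F^p]=p^m$. Then every $\theta\in H^{n+1}_p(F)$ satisfies $\cdim(\theta)\le D(m,n)$. For some such $F$ and $\theta$ we have $\cdim_p(\theta)=D(m,n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Over any field of characteristic $p$, the variety $Y_n(a,b)$ has dimension $D(m,n)$ and is both generic and $p$-generic for $\theta(a,b)$, by Propositions \ref{P:basic} and \ref{P:generic}. Part (1) now follows from Proposition \ref{P:incomp} and \eqref{eq:cd}. In part (2), the upper bound is obtained by taking $b$ to be a $p$-basis of $F$. It is attained over the field $F_\infty$ of Proposition \ref{P:incomp} with $k=\F_p$.
\end{proof}

\section{Specialization and characteristic $0$}\label{S:special}

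We now lift the splitting field $F(Y)$ to characteristic $0$. For $I=\{i_1<\cdots<i_n\}$, we abbreviate $\{a_I,b_{i_1},\ldots,b_{i_n}\}$ to $\{a_I,b_I\}$.

\begin{theorem}\label{T:char0}
Let $k$ be a field of characteristic $0$, let $p$ be any prime, and let $1\le n\le m$. Let $F=k(a_I,b_i)$ be a rational function field, and let
$$\theta=\sum_{I\subset\{1,\ldots,m\},\ |I|=n}\{a_I,b_I\}\in K^M_{n+1}(F)/p .$$
Then $\cdim_p(\theta)\ge D(m,n)$. In particular, every $p$-generic splitting variety for $\theta$ has dimension at least $D(m,n)$.
\end{theorem}

\begin{proof}
The canonical $p$-dimension does not increase under field extension, so we may assume that $k$ is algebraically closed. Let $\zeta\in k$ be a primitive $p$th root of unity. Choose a transcendence basis $T$ of $k$ over $\mathbb{Q}$. Give $\mathbb{Q}(T)$ the Gauss extension of the $p$-adic valuation, and extend this valuation to $k$. Let $\kappa$ be the residue field of $k$.

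Write $\overline F=\kappa(\overline a_I,\overline b_i)$ for the rational function field in characteristic $p$. Put $\overline\theta=\theta(\overline a,\overline b)$ and $Y=Y_n(\overline a,\overline b)$. By \eqref{eq:rational}, $\overline F(Y)=\kappa(\overline b,\overline u)$, and each $\overline a_I$ is a polynomial in $\overline b$ and $\overline u$ over $\F_p$. Lift it to a polynomial $P_I\in\mathbb{Z}[b,u]$.

Let $K$ be the henselization of the rational function field $k(b,u)$ for the Gauss valuation. Its residue field is $\overline F(Y)$. The elements $P_I$ and $b_i$ have residues that are algebraically independent over $\kappa$. So they are algebraically independent over $k$, and the field that they generate over $k$ has residue field $\overline F$. We identify this field with $F$ by setting
$$a_I=1+(\zeta-1)^pP_I .$$

The field $K$ splits $\theta$. Indeed, it contains a henselization of the discretely valued field $\mathbb{Q}(\zeta)(b,u)$, whose residue field is $\F_p(\overline b,\overline u)$. Over this residue field $Y$ has a point, so $\overline\theta$ vanishes. The map of Theorem \ref{T:katolift} takes $\overline\theta$ to $\theta$.

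Let $K'/K$ be a finite extension of degree prime to $p$, and let $F\subset L_0\subset K'$ be a splitting field of $\theta$. Since $K$ is henselian, the residue field $\overline{K'}$ is an extension of $\overline F(Y)$ of degree prime to $p$. The class $\theta$ already vanishes over a subfield $L_1\subset L_0$ that is finitely generated over $\mathbb{Q}$ and contains $\zeta$, the $a_I$ and the $b_i$. This subfield lies in a finite extension of $\mathbb{Q}(T,b,u)$, so its valuation is discrete. Apply the injectivity in Theorem \ref{T:katolift} to the henselization of $L_1$. It shows that $\overline\theta$ vanishes over the residue field of $L_1$, and hence over the residue field $\overline L_0$ of $L_0$.

We have $\overline F\subset\overline L_0\subset\overline{K'}$, and $Y(\overline L_0)\neq\emptyset$ by Proposition \ref{P:generic}. As $Y$ is $p$-incompressible,
$$\trdeg_FL_0\ge\trdeg_{\overline F}\overline L_0\ge D(m,n).$$
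This proves the theorem.
\end{proof}

The index $\operatorname{ind}(\theta)$ of a class is the greatest common divisor of the degrees of its finite splitting fields. A Brauer class has canonical dimension less than its index. This fails by an unbounded factor in every higher degree.

\begin{corollary}
Fix $p$ and $n\ge2$. The ratio $\cdim_p(\theta)/\operatorname{ind}(\theta)$ is unbounded on mod $p$ classes of degree $n+1$, both in characteristic $p$ and in characteristic $0$.
\end{corollary}

\begin{proof}
Every $n$-element subset of $\{1,\ldots,m\}$ meets $\{1,\ldots,m-n+1\}$. So the classes of Theorems \ref{T:main}(1) and \ref{T:char0} are split by adjoining $p$th roots of $b_1,\ldots,b_{m-n+1}$. Their index divides $p^{m-n+1}$, and the ratio is at least $\binom{m-1}{n-1}$.
\end{proof}

\section{Applications to quadratic forms}\label{S:quad}

In this section $p=2$. For $1\le n<r\le m+1$, put
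$$D(m,n,r)=(2^m-1)\sum_{j=n}^{r-1}\binom{m-1}{j-1}.$$
Given $q\in I_q^{n+1}(F)$, let $\overline q$ be its class modulo $I_q^{r+1}$. The splitting fields of $\overline q$ are the fields $L$ with $q_L\in I_q^{r+1}(L)$. We consider forms
\begin{equation}\label{eq:q}
q=\sum_{I\subset\{1,\ldots,m\},\ n\le|I|<r}\langle\!\langle b_I,a_I]] ,
\end{equation}
where $b_I$ stands for the list of the $b_i$ with $i\in I$.

Let $A=\F_2[V]$ be the group algebra, with basis $g_J$ for $J\in V$ and augmentation ideal $\mathfrak m$. Put $\varepsilon_I=\prod_{i\in I}(1+g_{e_i})$. The $\varepsilon_I$ with $|I|\ge j$ form a basis of $\mathfrak m^j$. The associated graded ring of $A$ is $\Lambda^*V$, with $1+g_J$ corresponding to $J$. Define a datum by
$$M=\mathfrak m^n/\mathfrak m^r,\qquad M_J=\text{the image of }(1+g_J)\mathfrak m^{n-1}.$$
Using a basis of $V$ that contains $J$, we see that the associated graded space of $M_J$ is $\bigoplus_{j=n}^{r-1}J\wedge\Lambda^{j-1}V$. Hence $D_M=D(m,n,r)$.

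\begin{proposition}\label{P:quad}
Let $q$ be as in \eqref{eq:q} over a field $F$ of characteristic $2$, and put $a=\sum a_I\otimes\varepsilon_I$. Then $Y_M(a,b)$ is a generic splitting variety for $\overline q$. If $r=m+1$, it is also a generic splitting variety for the Witt class $q$.
\end{proposition}

\begin{proof}
For $L/F$, define an additive map $\rho:L\otimes A\to I_q(L)$ by $c\otimes g_J\mapsto b^J[1,c]$. It turns multiplication by $g_J$ into scaling by $b^J$. So $\rho(c\otimes\varepsilon_I)=\langle\!\langle b_I,c]]$, and $\rho$ induces a map
$$\overline\rho:L\otimes M\to I_q(L)/I_q^{r+1}(L)$$
with $\overline\rho(a)=\overline q_L$. The forms $[1,c^2+c]$ and $\langle\!\langle b^J,b^Jc^2]]$ are isotropic Pfister forms, and hence hyperbolic. Therefore $\overline\rho$ kills every value of $P$. If $Y_M(a,b)$ has an $L$-point, it follows that $\overline q_L=0$. When $r=m+1$ we have $\mathfrak m^r=0$, and the same argument applied to $\rho$ gives $q_L=0$.

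Conversely, suppose that $\overline q_L=0$. We show, for $j=n,\ldots,r$, that $a$ differs from a value of $P$ over $L$ by an element $a_j\in L\otimes\mathfrak m^j/\mathfrak m^r$. For $j=n$ take $a_n=a$. Suppose that $a_j$ has been found with $j<r$, and let $\alpha\in L\otimes\Lambda^jV$ be its class modulo $\mathfrak m^{j+1}$. We have $\overline\rho(a_j)=0$ and $I_q^{r+1}\subset I_q^{j+2}$. Theorem \ref{T:katomilnor} then gives $\theta(\alpha,b)=0$. By Proposition \ref{P:generic}, $Y_j(\alpha,b)$ has an $L$-point. Lift its components to $x\in L\otimes\mathfrak m^j$ and $z_J\in L\otimes(1+g_J)\mathfrak m^{j-1}$, and put $a_{j+1}=a_j-P(x,z)$. Since $P$ is additive, this completes the induction. The case $j=r$ says that $a$ is a value of $P$.
\end{proof}

\begin{theorem}
Let $1\le n<r\le m+1$, and let all fields have characteristic $2$.
\begin{enumerate}
\item If the $a_I$ and $b_i$ in \eqref{eq:q} are independent variables over a field $k$ and $F=k(a_I,b_i)$, then $\cdim(\overline q)=\cdim_2(\overline q)=D(m,n,r)$.
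\item If $[F:F^2]=2^m$ and $q\in I_q^{n+1}(F)$, then $\cdim(\overline q)\le D(m,n,r)$. Equality holds for some such $F$ and $q$.
\item If $[F:F^2]=2^m$ and $q\in I_q^{n+1}(F)$, then the Witt class of $q$ has canonical dimension at most $D(m,n,m+1)$. Equality holds for some such $F$ and $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{P:quad} and \ref{P:incomp} together with \eqref{eq:cd}. Suppose that $b$ is a $2$-basis of $F$. Repeated use of Theorem \ref{T:katomilnor} shows that every element of $I_q^{n+1}(F)$ is congruent modulo $I_q^{r+1}(F)$ to a form \eqref{eq:q}. Moreover $I_q^{m+2}(F)=0$. Indeed, an anisotropic bilinear form over $F$ has dimension at most $[F:F^2]$, so every $(m+1)$-fold bilinear Pfister form is metabolic. Proposition \ref{P:quad} now gives the upper bounds in (2) and (3). They are attained over the field $F_\infty$ of Proposition \ref{P:incomp} with $k=\F_2$.
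\end{proof}

For $n=1$, the bound in (3) is $2^{m-1}(2^m-1)$, the dimension of the maximal orthogonal Grassmannian of a form of dimension $2^{m+1}$. For $n=m$ it is $2^m-1$, the canonical dimension of an anisotropic $(m+1)$-fold Pfister form.

\begin{thebibliography}{EKM}

\bibitem[AE]{AE} T. Annala and E. Elmanto, \emph{Motivic Steenrod operations at the characteristic via infinite ramification}, arXiv:2506.05585.

\bibitem[BH]{BH} T. Bachmann and M. J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem[BR]{BR} G. Berhuy and Z. Reichstein, \emph{On the notion of canonical dimension for algebraic groups}, Adv. Math. 198 (2005).

\bibitem[BK]{BK} S. Bloch and K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).

\bibitem[EKM]{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

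\bibitem[Kar]{Kar} N. Karpenko, \emph{On anisotropy of orthogonal involutions}, J. Ramanujan Math. Soc. 15 (2000).

\bibitem[KM1]{KM1} N. Karpenko and A. Merkurjev, \emph{Canonical $p$-dimension of algebraic groups}, Adv. Math. 205 (2006).

\bibitem[KM2]{KM2} N. Karpenko and A. Merkurjev, \emph{On standard norm varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[Ka1]{Kat1} K. Kato, \emph{Galois cohomology of complete discrete valuation fields}, in: Algebraic $K$-theory, Part II, Lecture Notes in Math. 967, Springer, 1982.

\bibitem[Ka2]{Kat2} K. Kato, \emph{Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two}, Invent. Math. 66 (1982).

\bibitem[Kra]{Kra} D. Krashen, \emph{Period and index, symbol lengths, and generic splittings in Galois cohomology}, Bull. Lond. Math. Soc. 48 (2016).

\bibitem[McK]{McK} K. McKinnie, \emph{Essential dimension of generic symbols in characteristic $p$}, Forum Math. Sigma 5 (2017).

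\bibitem[Mer]{Mer} A. Merkurjev, \emph{Steenrod operations and degree formulas}, J. Reine Angew. Math. 565 (2003).

\bibitem[Oes]{Oes} J. Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. 78 (1984).

\bibitem[Pri]{Pri} E. Primozic, \emph{Motivic Steenrod operations in characteristic $p$}, arXiv:1903.11185.

\bibitem[SJ]{SJ} A. Suslin and S. Joukhovitski, \emph{Norm varieties}, J. Pure Appl. Algebra 206 (2006).

\bibitem[Tot]{Tot} B. Totaro, \emph{Birational geometry of quadrics in characteristic $2$}, arXiv:math/0608098.

\end{thebibliography}

\end{document}
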